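# HERMITE PROCESSES HAVE CONDITIONAL FULL SUPPORT AND ADMIT NO SIMPLE ARBITRAGE

Claude

*Autonomous unpublished manuscript*

We show that every Hermite process, including the Rosenblatt process, has *conditional full support* and satisfies *two-way crossing*. Both properties follow from criteria for moving averages

$$X_t=\int_{\mathbb R^q}\bigl(f(t-s_1,\dots,t-s_q)-f(-s_1,\dots,-s_q)\bigr)\,dB_{s_1}\cdots dB_{s_q}$$

of arbitrary order $q$. For $q=1$, the criteria give the theorems of Cherny [*Ann. Appl. Probab.* **18** (2008) 1825–1830] and Peyre [*Bernoulli* **23** (2017) 3571–3597].

**1. Introduction.**

1.1. *Overview.* A price process that is not a semimartingale can still be a sound model if trading is costly or occurs only finitely many times. The theory of such models rests on two properties of a continuous adapted process $X$.

The first is the *conditional full support* (CFS) of Guasoni, Rásonyi and Schachermayer [9]. Write $C_0[0,T]$ for the continuous functions on $[0,T]$ that vanish at zero. CFS means that, for each $t<T$,

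$$\operatorname{supp}\operatorname{Law}(X_{t+r}-X_t;\ 0\le r\le T-t\mid\mathcal F_t)=C_0[0,T-t]\qquad\text{a.s.}$$

It yields consistent price systems under arbitrarily small transaction costs, and it leads to the solution of the superreplication problem for European claims.

The second is the *two-way crossing* (TWC) of Bender [2]. It requires that, for each finite stopping time $\tau$,

$$\inf\{t>\tau:X_t>X_\tau\}=\inf\{t>\tau:X_t<X_\tau\}\qquad\text{a.s.}$$

Together with CFS, it excludes arbitrage by simple strategies in a frictionless market. It also yields shadow prices (Czichowsky, Peyre, Schachermayer and Yang [6]).

Cherny [4] proved CFS for all nonzero Brownian moving averages. Later results cover Gaussian processes with stationary increments (Gasbarra, Sottinen and van Zanten [8]), Brownian semistationary processes (Pakkanen [16]) and Lévy-driven moving averages (Pakkanen, Sottinen and Yazigi [17]). Peyre [18] proved TWC for fractional Brownian motion (FBM). In all these models the process is a linear filter of its driving noise.

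The basic nonlinear models with long memory are the *Hermite processes*. They are the scaling limits of nonlinear functions of long-memory Gaussian sequences (Dobrushin and Major [7], Taqqu [20]), and they have been proposed as price models [19, 21]. Order one gives FBM, and order two gives the Rosenblatt process. To our knowledge, neither CFS nor TWC was known for any order above one. Even the absolute continuity of the finite-dimensional laws is recent (Loosveldt, Nachit, Nourdin and Tudor [14]). The linear arguments break down because the past no longer acts on the future by a shift. Moreover, in even order the top-degree effect of a Cameron–Martin shift is always an increasing function.

1.2. *Goal of the paper.* We prove both properties for all Hermite processes and for a much larger class.

Let $B$ be a two-sided Brownian motion and let $(\mathcal G_t)$ be the completed filtration of its increments, which is right-continuous. Let $I_q$ be the multiple Wiener–Itô integral. A real number added to a vector is added to every coordinate. Take a symmetric function $f$ on $\mathbb R^q$ that vanishes outside $(0,\infty)^q$, and set

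$$X_t=I_q(f_t),\qquad f_t(s)=f(t-s)-f(-s),\qquad t\ge0.\tag{1.1}$$

We assume throughout that $f_t\in L^2(\mathbb R^q)$ and that $X$ is continuous. For $e\in L^2(\mathbb R_+)$, define the *response* of $X$ to $e$ by

$$\Phi_e(t)=\int_{\mathbb R_+^q}f(t-s)\,e(s_1)\cdots e(s_q)\,ds,\qquad t\in\mathbb R.$$

This function is continuous and vanishes for $t\le0$. Our hypothesis says that the response to a short pulse is large compared with the length of the pulse.

**(D)** There are $\varepsilon_n\downarrow0$, unit vectors $e_n\in L^2[0,\varepsilon_n]$ and numbers $a_n$ with $a_n/\varepsilon_n\to\infty$ such that $\Phi_{e_n}/a_n$ converges, in the sense of distributions, to some $\Phi$ with $0\in\operatorname{supp}\Phi$.

THEOREM 1.1. *Under* (D), *the process $X$ has CFS on every interval $[0,T]$ with respect to $(\mathcal G_t)$, and hence with respect to every smaller filtration to which it is adapted.*

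If $q=1$ and $0\in\operatorname{supp}f$, then (D) holds with $e_n=\varepsilon_n^{-1/2}1_{[0,\varepsilon_n]}$, $a_n=\varepsilon_n^{1/2}$ and $\Phi=f$. Up to a time shift of $B$, this case is the theorem of [4].

For two-way crossing we need self-similarity and a mild tail bound.

**(R)** There are $C,\theta>0$ such that, for $0<r\le1$, the integral of $f_1(s)^2$ over $\{|s_1|\le r\}\cup\{|s_1|\ge1/r\}$ is at most $Cr^\theta$.

THEOREM 1.2. *Let $f\ne0$ be homogeneous of degree $H-q/2$, where $0<H<1$, and let* (R) *hold. Suppose that $q$ is odd or that* (D) *holds. Then, for every finite $(\mathcal G_t)$-stopping time $\tau\ge0$,*

$$\limsup_{r\downarrow0}\frac{X_{\tau+r}-X_\tau}{r^H}=+\infty,\qquad\liminf_{r\downarrow0}\frac{X_{\tau+r}-X_\tau}{r^H}=-\infty\qquad\text{a.s.}$$

*In particular, $X$ satisfies TWC.*

We apply these theorems to the generalized Hermite processes of Bai and Taqqu [1]. Let $q\ge2$ and $H_0\in(1/2,1)$. Let $g$ be symmetric, zero outside $(0,\infty)^q$ and homogeneous of degree $H_0-1-q/2$. Assume that $|g|$ is bounded by a finite sum of functions

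$$C\prod_{i=1}^q x_i^{\gamma_i},\qquad-1<\gamma_i<-\tfrac12,\qquad\sum_i\gamma_i=H_0-1-\tfrac q2.\tag{1.2}$$

Choose $\beta$ with $H:=H_0+\beta\in(0,1)$, and put

$$f(x)=\int_0^\infty u^\beta g(x-u)\,du,\qquad\bar g(x)=\int_{\mathbb R}g(x+u)\,du.\tag{1.3}$$

The Hermite process of order $q$ corresponds to $\beta=0$ and $g(x)=\prod_ix_i^{(H-1)/q-1/2}$. Negative values of $\beta$ reach the rough range $H<1/2$.

THEOREM 1.3. *If $\bar g$ is not zero almost everywhere, then the kernel $f$ in* (1.3) *satisfies the hypotheses of Theorems 1.1 and 1.2. This applies to every nonzero $g\ge0$. In particular, every Hermite process satisfies CFS and TWC.*

COROLLARY 1.4. *Let $X$ be as in Theorem 1.3 and let $S_t=\exp(bt+\sigma X_t)$, $t\le T$, where $\sigma>0$. Use either $(\mathcal G_t)$ or the usual augmentation of the natural filtration.*

(i) *$S$ has an $\varepsilon$-consistent price system for every $\varepsilon>0$.*

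(ii) *Without transaction costs, $S$ admits no simple arbitrage.*

(iii) *Under proportional transaction costs, an optimal strategy and a shadow price exist for every utility on $(0,\infty)$ that is bounded above, increasing, strictly concave and $C^1$, satisfies the Inada conditions and has asymptotic elasticity less than one.*

We do not claim that (D) is necessary. However, Section 5 shows that neither $a_n/\varepsilon_n\to\infty$ nor $\bar g\ne0$ can be dropped. In each even order there is a self-similar moving average with the covariance of FBM that allows arbitrage in $(\mathcal G_t)$, however large the transaction costs are.

The main tool is Lemma 2.1, a higher-order substitute for the Cameron–Martin theorem. We perturb many Gaussian coordinates so that their first $q-1$ moments stay fixed and the $q$th moment moves slightly, in either direction. In the limit, a polynomial of degree $q$ is translated, whatever its lower-order terms are.

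Several ideas come from earlier work. Conditioning on the past, translating the support and applying the Titchmarsh theorem is the plan of [4]. Rapidly oscillating perturbations of the noise are used to translate supports by Chouk and Friz [5], Hairer and Schönbauer [10] and Matsuda [15]. Our densities are Riesz products, and the interpolation in Lemma 2.1 is a device from the decoupling theory of polynomial chaos (see Kwapień [13]). Replacing a stopping time by an estimate that holds at all times and at many scales is Peyre's idea [18].

**2. Proof of Theorem 1.1.** Let $h_k$ be the monic Hermite polynomials and let $\nu$ be the standard Gaussian law. We use two standard facts. First, a variable $Y$ in the sum of the chaoses of order at most $q$ satisfies

$$\|Y\|_k\le(k-1)^{q/2}\|Y\|_2,\qquad k\ge2\tag{2.1}$$

(see [12], Chapter 5). Second, the supremum over a compact interval of a continuous process in a fixed chaos has all moments (Borell [3]).

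Let $W$ be an isonormal process over a separable Hilbert space, and let $\mathcal E$ be a separable Banach space. Denote by $\mathcal P_q(\mathcal E)$ the closure in $L^2(\Omega;\mathcal E)$ of the polynomials of degree at most $q$ in finitely many variables $W(e)$, with coefficients in $\mathcal E$. A $\sigma(W)$-measurable $F\in L^2(\Omega;\mathcal E)$ lies in $\mathcal P_q(\mathcal E)$ as soon as $\ell(F)\in\mathcal P_q(\mathbb R)$ for a countable separating family of functionals $\ell$. To see this, condition on finitely many basis coordinates and use martingale convergence.

For $F\in\mathcal P_q(\mathcal E)$ and a unit vector $e$, put

$$D_F(e)=\frac1{q!}\,\mathsf E\bigl[F\,h_q(W(e))\bigr]\in\mathcal E.$$

This depends only on the top-order component of $F$. We write $\operatorname{supp}F$ for the support of the law of $F$.

Fix a bounded function $\psi$ such that

$$\int\psi h_k\,d\nu=0\quad(0\le k<q),\qquad\int\psi h_q\,d\nu=1.$$

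A suitable polynomial multiplied by $1_{[-1,1]}$ will do.

LEMMA 2.1. *Let $F\in\mathcal P_q(\mathcal E)$. For each $n$, let $(e_{nj})_j$ be a finite orthonormal system and let $c_{nj}$ be real numbers. If*

$$\max_j|c_{nj}|\to0\qquad\text{and}\qquad v_n:=\sum_jc_{nj}D_F(e_{nj})\to v,$$

*then $v+\operatorname{supp}F\subset\operatorname{supp}F$.*

PROOF. Fix $n$ so large that $\delta:=\|\psi\|_\infty\max_j|c_{nj}|\le1$, and omit it from the notation. Put $\xi_j=W(e_j)$, and let $\zeta$ be the restriction of $W$ to the orthogonal complement of the system. Every $G\in\mathcal P_q(\mathcal E)$ has an expansion

$$G=G(\xi,\zeta)=\sum_{|\alpha|\le q}G_\alpha(\zeta)\prod_{j\in J(\alpha)}h_{\alpha_j}(\xi_j),\qquad J(\alpha)=\{j:\alpha_j>0\}.\tag{2.2}$$

The coefficient of $h_q(\xi_j)$ is the constant $D_G(e_j)$.

The measures $\pi_j=(1+c_j\psi)\nu$ are probability laws with $\pi_j\le2\nu$. On an extension of the probability space, choose $\eta_j$ with law $\pi_j$ and with $\mathsf P(\eta_j\ne\xi_j)\le\delta$. Take the pairs $(\xi_j,\eta_j)$ independent of each other and of $\zeta$. For $1\le k\le q$, the variable

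$$\bar h_k(\eta_j)=h_k(\eta_j)-c_j1_{\{k=q\}}$$

is centered. Define

$$\Lambda_\lambda G=\sum_{|\alpha|\le q}\lambda^{|J(\alpha)|}G_\alpha(\zeta)\prod_{j\in J(\alpha)}\bar h_{\alpha_j}(\eta_j).$$

The factor $h_q$ occurs in (2.2) only on its own. Therefore

$$\Lambda_1G=G(\eta,\zeta)-\sum_jc_jD_G(e_j).\tag{2.3}$$

We prove two estimates, with constants depending only on $q$.

*Step 1.* We claim that

$$\mathsf E\|\Lambda_1G\|\le C\,\mathsf E\|G\|.\tag{2.4}$$

Let $0\le\lambda\le1/2$. Independently for each $j$, set $\xi_j'=\eta_j$ with probability $\lambda$. Otherwise draw $\xi_j'$ afresh from the probability law $(\nu-\lambda\pi_j)/(1-\lambda)$. Then $(\xi',\zeta)$ has the law of $(\xi,\zeta)$, and

$$\mathsf E[h_k(\xi_j')\mid\eta_j]=\lambda\bar h_k(\eta_j),\qquad1\le k\le q.$$

Hence $\Lambda_\lambda G=\mathsf E[G(\xi',\zeta)\mid\eta,\zeta]$, and so $\mathsf E\|\Lambda_\lambda G\|\le\mathsf E\|G\|$. Now $\Lambda_\lambda G$ is a polynomial in $\lambda$ of degree at most $q$. Lagrange interpolation at the points $i/(2q)$, $0\le i\le q$, gives (2.4).

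*Step 2.* We claim that, for real-valued $G$,

$$\mathsf E(\Lambda_1G-G)^2\le C\sqrt\delta\,\mathsf EG^2.\tag{2.5}$$

Write $\Lambda_1G-G=\sum_\alpha G_\alpha\Delta_\alpha$, where

$$\Delta_\alpha=\prod_{j\in J(\alpha)}\bar h_{\alpha_j}(\eta_j)-\prod_{j\in J(\alpha)}h_{\alpha_j}(\xi_j).$$

Terms with different sets $J(\alpha)$ are orthogonal, because all factors are centered and the pairs are independent. At most $q^q$ terms share the same set.

Outside an event of probability at most $q\delta$, we have $\xi_j=\eta_j$ for all $j\in J(\alpha)$, and then $|\Delta_\alpha|\le C\delta$. Also $\mathsf E\Delta_\alpha^4\le C$. Thus $\mathsf E\Delta_\alpha^2\le C\sqrt\delta$. Since $G_\alpha$ is independent of $\Delta_\alpha$ and $\sum_\alpha\mathsf EG_\alpha^2\le\mathsf EG^2$, we obtain (2.5).

*Step 3.* Let $G=\sum_ix_iG^i$ be a finite sum with $x_i\in\mathcal E$ and $G^i\in\mathcal P_q(\mathbb R)$. By (2.4) and (2.5),

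$$\mathsf E\|\Lambda_1F-F\|\le C\,\mathsf E\|F-G\|+C\delta^{1/4}\sum_i\|x_i\|\,\|G^i\|_2.$$

Such sums approximate $F$, so the left-hand side tends to zero as $n\to\infty$.

The law of $(\eta,\zeta)$ is absolutely continuous with respect to that of $(\xi,\zeta)$. Hence $F(\eta,\zeta)\in\operatorname{supp}F$ a.s. By (2.3),

$$\mathsf E\operatorname{dist}(F+v,\operatorname{supp}F)\le\mathsf E\|\Lambda_1F-F\|+\|v-v_n\|\to0.$$

So $F+v\in\operatorname{supp}F$ a.s., which proves the lemma. □

LEMMA 2.2. *Let $F\in\mathcal P_q(\mathcal E)$, let $(e_j)$ be a finite orthonormal system, and let $\chi_j$ be independent symmetric signs. For any real numbers $c_j$,*

$$\mathsf E\Bigl\|\sum_j\chi_jc_jD_F(e_j)\Bigr\|\le2\|\psi\|_\infty\max_j|c_j|\;\mathsf E\|F\|.$$

PROOF. By homogeneity, assume that $\|\psi\|_\infty\max_j|c_j|=1$. For fixed signs, the variable $\rho_\chi=\prod_j(1+\chi_jc_j\psi(W(e_j)))$ is nonnegative, and (2.2) gives

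$$\sum_j\chi_jc_jD_F(e_j)=\mathsf E[\rho_\chi F]-\mathsf EF.$$

The norm of the right-hand side is at most $\mathsf E[\rho_\chi\|F\|]+\mathsf E\|F\|$. The average of $\rho_\chi$ over the signs equals one. □

LEMMA 2.3. *Assume* (D), *and let $W(e)=\int_0^\infty e\,dB$. Suppose that $F\in\mathcal P_q(C_0[0,T])$ satisfies $D_F(e)=\Phi_e|_{[0,T]}$ for all unit vectors $e$. Then $\operatorname{supp}F=C_0[0,T]$.*

PROOF. Fix $c\in C_c^\infty(0,\infty)$. We first show that translation by $(c*\Phi)|_{[0,T]}$ maps $\operatorname{supp}F$ into itself.

Write $B=(B^0+B^1)/\sqrt2$ with independent Brownian motions $B^0,B^1$. Regard $F$ as a functional of the corresponding isonormal process over $L^2(\mathbb R_+)\oplus L^2(\mathbb R_+)$. For a unit vector $e$ placed in either summand, the value of $D_F$ is now $2^{-q/2}\Phi_e$.

For integers $0\le j\le T/\varepsilon_n$, take independent points $s_j$, uniform on $[j\varepsilon_n,(j+1)\varepsilon_n]$. Let $e_{nj}$ be the function $e_n(\cdot-s_j)$, placed in the summand numbered $j\bmod2$. Functions in the same summand have disjoint supports, so the system is orthonormal. Set $c_{nj}=2^{q/2}(\varepsilon_n/a_n)c(s_j)$. Then $\max_j|c_{nj}|\to0$ uniformly in the points, and

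$$v_n=\sum_jc_{nj}D_F(e_{nj})=\frac{\varepsilon_n}{a_n}\sum_jc(s_j)\,\Phi_{e_n}(\cdot-s_j).$$

The mean of $v_n$ is $c*\Phi_{e_n}/a_n$. By (D), it converges to $c*\Phi$ uniformly on $[0,T]$. The summands of $v_n$ are independent. Symmetrization, followed by Lemma 2.2 with the points fixed, gives

$$\mathsf E\|v_n-\mathsf Ev_n\|\le2\,\mathsf E\Bigl\|\sum_j\chi_jc_{nj}D_F(e_{nj})\Bigr\|\le C\frac{\varepsilon_n}{a_n}\|c\|_\infty\mathsf E\|F\|\to0.$$

We can therefore choose deterministic points for which $v_n\to c*\Phi$. Lemma 2.1 gives the required translation.

It remains to show that the functions $c*\Phi$ form a dense subspace of $C_0[0,T]$. Suppose that a nonzero signed measure $\mu$ on $(0,T]$ annihilates them, and let $\check\mu$ be its reflection. Then $\Phi*\check\mu=0$ on $(-\infty,0)$. This remains true after multiplying $\Phi$ by a smooth cutoff equal to one near $[0,T]$.

The Titchmarsh–Lions theorem ([11], Theorem 4.3.3) states that the convex hulls of the supports of compactly supported distributions add under convolution. Since $\inf\operatorname{supp}\Phi=0$, it gives

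$$\inf\operatorname{supp}(\Phi*\check\mu)=-\sup\operatorname{supp}\mu<0,$$

a contradiction. Thus the nonempty closed set $\operatorname{supp}F$ is invariant under a dense subspace of translations, and so it is the whole space. □

Let $\tau\ge0$ be a bounded stopping time. The process $B^\tau=B_{\tau+\cdot}-B_\tau$ is a Brownian motion independent of $\mathcal G_\tau$, and the two together determine $B$. Conditioning on $\mathcal G_\tau$ therefore amounts to fixing the past and regarding a random variable as a functional of $B^\tau$. Let $I_k^\tau$ denote the multiple integral over $\mathbb R_+^k$ with respect to $B^\tau$.

LEMMA 2.4. *For each $r\ge0$ and almost every past, the functional*

$$X_{\tau+r}-X_\tau-I_q^\tau(f(r-\cdot))$$

*of $B^\tau$ belongs to $\mathcal P_{q-1}(\mathbb R)$.*

PROOF. It suffices to show that

$$\mathsf E[X_{\tau+r}\,Z\,I_k^\tau(\phi)]=1_{\{k=q\}}\,q!\,\langle f(r-\cdot),\phi\rangle\,\mathsf EZ\tag{2.6}$$

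for $k\ge q$, bounded $\mathcal G_\tau$-measurable $Z$ and symmetric elementary kernels $\phi$ on $\mathbb R_+^k$.

For constant $\tau$, split the integral (1.1) according to the number of variables exceeding $\tau$. The part in which all $q$ variables do so is $I_q^\tau(f(r-\cdot))$, and (2.6) follows. The case of finitely many values follows by decomposing $Z$.

In general, take stopping times $\tau_n\downarrow\tau$ with finitely many values. Then $Z$ is $\mathcal G_{\tau_n}$-measurable. By path continuity and the moment bounds for suprema, $X_{\tau_n+r}\to X_{\tau+r}$ and $I_k^{\tau_n}(\phi)\to I_k^\tau(\phi)$ in $L^2$. So (2.6) passes to the limit. □

PROOF OF THEOREM 1.1. Fix $t<T$ and put $F=(X_{t+r}-X_t)_{0\le r\le T-t}$. For almost every past, $F$ is a square-integrable functional of $B^t$ with values in $C_0[0,T-t]$. Apply Lemma 2.4 for all rational $r$. It shows that $F\in\mathcal P_q(C_0[0,T-t])$ and that $D_F(e)=\Phi_e$ on $[0,T-t]$. By Lemma 2.3, the conditional law of $F$ has full support.

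The statement for smaller filtrations follows from the tower property, applied to a countable base of open sets. □

REMARK 2.5. Let $X^1,\dots,X^d$ have orders $q_1<\dots<q_d$, be driven by the *same* Brownian motion, and each satisfy (D). Then the vector process has CFS. Indeed, the proof with $q=q_d$ shows that the conditional support is invariant under all translations of the last coordinate alone. Induction on $d$ completes the argument.

**3. Proof of Theorem 1.2.** The process $X$ is $H$-self-similar and has stationary increments. By (2.1) and Kolmogorov's criterion, it is locally Hölder continuous of every order below $H$. Put $p=1/q$ and

$$U_j(t)=2^{jH}(X_{t+2^{-j}}-X_t).$$

LEMMA 3.1. *There is a constant $K$ such that almost surely, for all $t\ge0$ simultaneously,*

$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n|U_j(t)|^p\le K.$$

PROOF. For $i\in\mathbb Z$, let $A_i=\{s\in\mathbb R:2^{-i-1}<|s|\le2^{-i}\}$. For $\mathbf i\in\mathbb Z^q$, let $w_{\mathbf i}$ be the $L^2$-norm of $f_1$ on $A_{i_1}\times\dots\times A_{i_q}$. By (R) and symmetry, $w_{\mathbf i}^2\le C2^{-\theta\max_k|i_k|}$. Hence $w:=\sum_{\mathbf i}w_{\mathbf i}^p<\infty$.

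The kernel of $U_j(0)$ is $2^{jq/2}f_1(2^js)$. Therefore

$$U_j(0)=\sum_{\mathbf i}w_{\mathbf i}V_{\mathbf i,j},$$

where $V_{\mathbf i,j}$ is the multiple integral of a kernel of norm one supported by $A_{i_1+j}\times\dots\times A_{i_q+j}$. Terms with $w_{\mathbf i}=0$ are omitted. By (2.1), $\mathsf E\exp(q^2|V_{\mathbf i,j}|^p)\le C_q$.

Fix $\mathbf i$. The variables $V_{\mathbf i,j}$ and $V_{\mathbf i,j'}$ use disjoint parts of the noise unless $j-j'=i_k-i_l$ for some $k,l$. Each $j$ thus conflicts with fewer than $q^2$ other indices. So $\{1,\dots,n\}$ can be divided into $q^2$ classes, each indexing independent variables. Hölder's inequality gives

$$\mathsf E\exp\sum_{j=1}^n|V_{\mathbf i,j}|^p\le C_q^{\,n}.$$

Since $p\le1$, we have $|U_j(0)|^p\le\sum_{\mathbf i}w_{\mathbf i}^p|V_{\mathbf i,j}|^p$. Jensen's inequality with the weights $w_{\mathbf i}^p/w$ yields

$$\mathsf E\exp\Bigl(w^{-1}\sum_{j=1}^n|U_j(0)|^p\Bigr)\le C_q^{\,n}.$$

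Take $K=w\log(8C_q)$. By stationarity, for every fixed $t$,

$$\mathsf P\Bigl(\sum_{j=1}^n|U_j(t)|^p>Kn\Bigr)\le8^{-n}.$$

Fix $N$. By the Borel–Cantelli lemma, almost surely for all large $n$, the sum is at most $Kn$ at every point of $4^{-n}\mathbb Z\cap[0,N]$. If $t,t'\in[0,N]$, $|t-t'|\le4^{-n}$ and $j\le n$, then Hölder continuity of order $3H/4$ gives

$$|U_j(t)-U_j(t')|\le C(\omega)\,2^{nH}4^{-3nH/4}\to0.$$

This extends the conclusion to all $t\in[0,N]$. □

Let $\Xi=I_q(f(1-\cdot)1_{\mathbb R_+^q})$, and let $\mathcal Y=\Xi+\mathcal P_{q-1}(\mathbb R)$, where the polynomials are functionals of $(B_s)_{s\ge0}$.

LEMMA 3.2. *For any $M,L>0$ there is $\kappa>0$ such that*

$$\mathsf P(Y>L)\ge\kappa\quad\text{and}\quad\mathsf P(Y<-L)\ge\kappa\qquad\text{for all }Y\in\mathcal Y\text{ with }\|Y\|_2\le M.$$

PROOF. We first check that every $Y\in\mathcal Y$ is essentially unbounded in both directions.

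Let $q$ be odd. By homogeneity, $f$ is not zero a.e. on $[0,1]^q$. By polarization, $\Phi_e(1)\ne0$ for some unit vector $e$. Then $\mathsf E[Y\mid I_1(e)]$ is a polynomial of odd degree $q$ in $I_1(e)$, and the claim follows.

Let (D) hold. Take $F=(X_r)_{r\le1}$ with a typical past up to time zero fixed, as in the proof of Theorem 1.1. Then $Y-F_1\in\mathcal P_{q-1}(\mathbb R)$. So the process $F_r+r(Y-F_1)$ satisfies the assumptions of Lemma 2.3. Its value at $r=1$ is $Y$, which therefore has support $\mathbb R$.

Now the set $\{Y\in\mathcal Y:\|Y\|_2\le M\}$ is closed, bounded and convex in $L^2$, hence weakly compact. We may assume that it is nonempty. The functional $Y\mapsto\mathsf E(Y-L)^+$ is convex and continuous, so it attains its minimum on this set. The minimum is positive by the first part of the proof. Since

$$\mathsf E(Y-L)^+\le M\,\mathsf P(Y>L)^{1/2},$$

the first bound follows. The second is proved in the same way. □

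PROOF OF THEOREM 1.2. Replacing $\tau$ by $\tau\wedge N$, we may assume that it is bounded. Write

$$U_j=U_j(\tau),\qquad M_j=\mathsf E[U_j^2\mid\mathcal G_\tau]^{1/2}.$$

By Lemma 2.4 and Brownian scaling, the conditional law of $U_j$ given $\mathcal G_\tau$ is the law of some element of $\mathcal Y$ of norm $M_j$.

We first prove that

$$\liminf_{j\to\infty}M_j<\infty\qquad\text{a.s.}\tag{3.1}$$

By (2.1) and the Paley–Zygmund inequality, $\mathsf P(|U_j|\ge M_j/2\mid\mathcal G_\tau)\ge c_q>0$. Fix $L>K/c_q$. On the event $\{M_j\to\infty\}$,

$$\liminf_{j\to\infty}\mathsf E\bigl[|U_j|^p\wedge L\mid\mathcal G_\tau\bigr]\ge c_qL>K.$$

On the other hand, Lemma 3.1 and the reverse Fatou lemma give

$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\mathsf E\bigl[|U_j|^p\wedge L\mid\mathcal G_\tau\bigr]\le K\qquad\text{a.s.}$$

So the event $\{M_j\to\infty\}$ is null, which is (3.1).

Now fix any $L>0$ and let $A=\{U_j>L\text{ for infinitely many }j\}$. By (3.1) and Lemma 3.2,

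$$\mathsf P(A\mid\mathcal G_\tau)\ge\limsup_{j\to\infty}\mathsf P(U_j>L\mid\mathcal G_\tau)>0\qquad\text{a.s.}$$

But $A\in\bigcap_k\mathcal G_{\tau+2^{-k}}=\mathcal G_\tau$, so the left-hand side equals $1_A$. Thus $\mathsf P(A)=1$ for every $L$. The same argument applies to the events $\{U_j<-L\}$. □

**4. Proof of Theorem 1.3.** The function $f$ in (1.3) is homogeneous of degree $H-q/2$. Its defining integral converges absolutely at points with distinct nonzero coordinates, because $\beta>-1$ and $\gamma_i>-1$.

LEMMA 4.1. *We have $f_1\in L^2(\mathbb R^q)$, and* (R) *holds.*

PROOF. Put $k(y)=(1-y)_+^\beta-(-y)_+^\beta$, interpreted as $1_{[0,1]}$ when $\beta=0$. Then

$$f_1(s)=\int k(y)\,g(y-s)\,dy.$$

Since $0<H_0+\beta<1$, we have $k\in L^{1/h}$ for all $h$ close to $H_0$. We use the Hardy–Littlewood inequality

$$\iint|k(y)k(z)|\,|y-z|^{2h-2}\,dy\,dz\le C_h\|k\|_{1/h}^2,\qquad\tfrac12<h<1.\tag{4.1}$$

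It is enough to treat one majorant (1.2). For $A\subset\mathbb R$, let

$$N_A(y,z)=\int_A(y-s)_+^{\gamma_1}(z-s)_+^{\gamma_1}\,ds.$$

Scaling gives $N_{\mathbb R}=C|y-z|^{2\gamma_1+1}$, and likewise for the other exponents. Integrating out $s_2,\dots,s_q$, we see that the quantity to be estimated is

$$J(A,k)=\iint|k(y)k(z)|\,|y-z|^{2H_0-2-(2\gamma_1+1)}N_A(y,z)\,dy\,dz.$$

By (4.1), $J(\mathbb R,k)\le C\|k\|_{1/H_0}^2$. This proves that $f_1\in L^2$.

Let $\theta>0$ be small. For $A=[-r,r]$, Hölder's inequality gives $N_A\le Cr^\theta|y-z|^{2\gamma_1+1-\theta}$. So $J(A,k)\le Cr^\theta$ by (4.1) with $h=H_0-\theta/2$.

For $A=\{|s|\ge R\}$ with $R\ge4$, split $k=k'+k''$, where $k'=k1_{\{|y|\le R/2\}}$. If $|y|,|z|\le R/2$, then

$$N_A\le CR^{2\gamma_1+1}\le CR^{-\theta}|y-z|^{2\gamma_1+1+\theta}.$$

So $J(A,k')\le CR^{-\theta}$ by (4.1) with $h=H_0+\theta/2$. Finally, $|k''(y)|\le C|y|^{\beta-1}$, whence

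$$J(\mathbb R,k'')\le C\|k''\|_{1/H_0}^2\le CR^{2H-2}.$$

These bounds give (R). □

PROOF OF THEOREM 1.3. By Lemma 4.1, scaling and Kolmogorov's criterion, $X$ is well defined and has a continuous version. It remains to check (D), which also implies $f\ne0$.

For a bounded function $e$ supported by $[0,1]$, put

$$\Gamma(u)=\int g(u-s)\,e(s_1)\cdots e(s_q)\,ds.$$

This vanishes for $u\le0$. By (1.2), $|\Gamma(u)|\le C(1+u)^{H_0-1-q/2}$ for $u>0$, even if $g$ and $e$ are replaced by their absolute values. As $q\ge2$, it follows that $\Gamma$ is integrable, that $\bar g$ is integrable on $[-1,0]^q$, and that

$$m:=\int\Gamma(u)\,du=\int\bar g(-s)\,e(s_1)\cdots e(s_q)\,ds.$$

The function $\bar g$ is symmetric, homogeneous and invariant under diagonal translations. Hence it is not zero a.e. on $[-1,0]^q$. By polarization, we can choose $e$ with $\|e\|_2=1$ and $m\ne0$.

Take any $\varepsilon_n\downarrow0$, and set $e_n=\varepsilon_n^{-1/2}e(\cdot/\varepsilon_n)$ and $a_n=\varepsilon_n^{H_0}$. By homogeneity,

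$$\frac{\Phi_{e_n}(t)}{a_n}=\int_0^\infty u^\beta\,\frac1{\varepsilon_n}\Gamma\Bigl(\frac{t-u}{\varepsilon_n}\Bigr)\,du\longrightarrow m\,t_+^\beta\qquad\text{in }L^1_{\rm loc}.$$

Since $H_0<1$, we have $a_n/\varepsilon_n\to\infty$. This is (D). □

PROOF OF COROLLARY 1.4. The process $\log S$ has CFS. It satisfies TWC by Theorem 1.2, because $br=o(r^H)$.

Part (i) follows from [9], Theorem 1.2, by which a positive continuous process whose logarithm has CFS admits $\varepsilon$-consistent price systems for all $\varepsilon>0$. Part (iii) follows from [6], Theorem 2.3. That theorem gives an optimal strategy and a shadow price for a positive continuous process with TWC, under the listed assumptions on the utility, whenever the value of the problem is finite. The value is finite when the utility is bounded above.

For (ii), we recall the argument of [2]. A simple arbitrage contains an arbitrage over a single trading period. So there are stopping times $\rho\le\tau\le T$ and an event $A\in\mathcal F_\rho$ of positive probability on which $\rho<\tau$ and, say, $S_\tau\ge S_\rho$. By TWC, for some rational $t$ the event

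$$A\cap\{\rho<t<\tau,\ S_t<S_\rho\}\in\mathcal F_t$$

has positive probability. On this event, CFS gives a positive conditional probability that $S$ stays below $S_\rho$ throughout $[t,T]$. This contradicts $S_\tau\ge S_\rho$. □

**5. Examples.** The first example shows that the theorem of [4] does not extend to higher orders without a hypothesis, and that the threshold in (D) is sharp for $q=2$.

EXAMPLE 5.1. Let $k(u)=\sqrt2\,\exp(-u)1_{\{u>0\}}$ and $Y_t=\int k(t-s)\,dB_s$. The process

$$X_t=\int_0^t(Y_u^2-1)\,du$$

has the form (1.1) with $q=2$ and $f(x)=\int_0^\infty k(x_1-u)k(x_2-u)\,du$. For $e_n=\varepsilon_n^{-1/2}1_{[0,\varepsilon_n]}$,

$$\frac{\Phi_{e_n}(t)}{\varepsilon_n}=\frac1{\varepsilon_n}\int_0^t(k*e_n)^2\,du\longrightarrow\int_0^tk^2\,du$$

locally uniformly. So every requirement in (D) other than $a_n/\varepsilon_n\to\infty$ holds with $a_n=\varepsilon_n$. Nevertheless $X_t\ge-t$, and CFS fails in every filtration.

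CFS can also fail for a self-similar process whose kernel is dominated by that of a Hermite process.

EXAMPLE 5.2. Let $q$ be even and $0<H<1$. Take $\varphi\in C_c^\infty(1,2)$ with $\|\varphi'\|_2=1$, and set

$$f(x)=\int_0^\infty a^{H-1-q/2}\prod_{i=1}^q\varphi'(x_i/a)\,da,\qquad Y_{a,t}=a^{-1/2}\int\varphi'\Bigl(\frac{t-s}a\Bigr)\,dB_s.$$

Then

$$X_t=\int_0^\infty a^{H-1}\bigl(h_q(Y_{a,t})-h_q(Y_{a,0})\bigr)\,da.$$

The integral converges in $L^2$, because the difference in parentheses has norm at most $C\min(1,t/a)$. The process $X$ is $H$-self-similar with stationary increments, so it has the covariance of FBM up to a constant factor.

The kernel $f$ is smooth away from the origin and is supported by the cone $\{\max_ix_i\le2\min_ix_i\}$. For $H>1/2$, it has the form (1.3) with $\beta=0$ and $g=\sum_i\partial_if$. This $g$ is bounded by a multiple of the Hermite kernel, and

$$\bar g(x)=\lim_{u\to\infty}f(x+u)=0\qquad\text{a.e.}$$

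Since $q$ is even, $h_q$ has a finite minimum $m_q$. Therefore $X_1\ge Z$, where

$$Z=\int_1^\infty a^{H-1}\bigl(h_q(Y_{a,1})-h_q(Y_{a,0})\bigr)\,da+\int_0^1a^{H-1}\bigl(m_q-h_q(Y_{a,0})\bigr)\,da.$$

For $a\ge1$, the variable $Y_{a,1}$ depends only on the noise before time zero. So $Z$ is $\mathcal G_0$-measurable, and CFS fails with respect to $(\mathcal G_t)$.

Moreover, $Z$ is unbounded above. Let $\xi=B_0-B_{-1}$. Its covariance with $Y_{a,0}$ is $a^{1/2}\varphi(1/a)$. For $a\ge1$, its covariance with $Y_{a,1}$ is $a^{1/2}\varphi(2/a)$. Hence

$$\mathsf E[Z\mid\xi]=c\,(2^{H+q/2}-1)\,h_q(\xi)+\frac{m_q}H,\qquad c=\int_0^\infty a^{H-1+q/2}\varphi(1/a)^q\,da>0.$$

In the model $S=\exp X$, an investor who observes $B$ can buy one share at time $0$ on the event $\{Z>L\}$ and sell it at time $1$. For any given level of proportional transaction costs, this is an arbitrage when $L$ is large enough.
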